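\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cY{\mathcal{Y}}
\def\cS{\mathcal{S}}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fa{\mathfrak{a}}
\def\fn{\mathfrak{n}}
\def\fm{\mathfrak{m}}
\def\bs{\mathbf{s}}
\def\bt{\mathbf{t}}
\def\Ad{\operatorname{Ad}}
\def\diag{\operatorname{diag}}
\def\Re{\operatorname{Re}}
\def\rd{\,\mathrm{d}}
\newtheorem{thm1}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Sharp mapping properties of Szeg\"o maps in arbitrary real rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a semisimple Lie group $G$ of any real rank, we construct Sobolev spaces on $G/P$ with one exponent for each simple restricted root. We prove that every discrete series representation is the exact image of such a space under a Poisson transform. For the Szeg\"o map of Knapp and Wallach we determine all positive exponents for which it is bounded into $L^2$. At the critical exponent its range is closed in real rank one and for holomorphic discrete series, but not in general: for $SU(2,2)$ there are Szeg\"o maps that have closed range on no Banach space of distributions stable under multiplication by smooth functions. This extends a rank one theorem of Gimperlein and Goffeng and answers their question about higher rank.
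\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a connected, noncompact, semisimple Lie group with finite center, $K$ is a maximal compact subgroup of the same rank as $G$, and $P=MAN$ is a minimal parabolic subgroup. Poisson transforms turn sections over the Furstenberg boundary $G/P$ into solutions of invariant differential equations on $G/K$. Knapp and Wallach \cite{KW} showed that every discrete series representation is, infinitesimally, the image of such a transform, which they called the Szeg\"o map. One would like to know which boundary regularity corresponds to square integrability on $G/K$.

In real rank one this was answered by Gimperlein and Goffeng \cite[Theorem 1]{GG}: the Szeg\"o map is bounded with closed range on a Heisenberg-Sobolev space of one specific order. In \cite[Remark 1.3]{GG} they raise the possibility of an analogue in higher rank, for a suitable multi-parameter Sobolev scale.

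We construct such a scale and settle the question. Sharp boundedness holds in every rank. Closed range also holds in every rank, provided that the bundle on $G/P$ is allowed to be larger than that of Knapp and Wallach. For their bundle closed range can fail, and no change of Sobolev scale repairs this.

\subsection{Analytic properties of Szeg\"o maps}
Let $\alpha_1,\dots,\alpha_r$ be the simple restricted roots and $A^+=\{a\in A:a^{\alpha_i}\geq1\ \forall i\}$. For a finite-dimensional representation $(\sigma,E)$ of $P$, let $I(\sigma)$ be the space of smooth $\phi:G\to E$ with $\phi(gp)=p^{-\rho}\sigma(p)^{-1}\phi(g)$. We fix an $M$-invariant inner product on $E$ and identify $I(\sigma)=C^\infty(K,E)^M$. An orthonormal basis $(X_{ij})_j$ of $\fg_{-\alpha_i}$, acting by right derivatives on $K$, defines the operators
$$\Delta_i:=-\sum_j(X_{ij}+\theta X_{ij})^2,\qquad L_a:=\sum_{i=1}^ra^{-2\alpha_i}\Delta_i\quad(a\in A^+).$$
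The $\Delta_i$ need not commute. We call $\sigma$ \emph{contracting} if all weights of $\fa$ in $E$ have the form $-\sum s_i\alpha_i$ with $\Re s_i>0$. In that case we define
\begin{equation}\label{defW}
\Lambda_\sigma:=\int_{A^+}\sigma(a)\sigma(a)^*\,\mathrm e^{-L_a}\rd a,\qquad W^\sigma:=\Lambda_\sigma^{1/2}L^2(K,E)^M.
\end{equation}
If $\sigma(a)$ is the scalar $a^{-\sum s_i\alpha_i}$ with $\bs=(s_i)\in\R^r$, we say that $E$ has \emph{exponent} $\bs$ and write $W^\bs$ for $W^\sigma$. This space depends only on $\bs$ and $\sigma|_M$, so $W^\bt$ is defined for all $\bt\in(0,\infty)^r$. For $r=1$ it is the Heisenberg-Sobolev space $(1+\Delta_1)^{-t/2}L^2$ used in \cite{GG}. When $A$ acts diagonalizably on $E$, the space $W^\sigma$ is a direct sum of spaces $W^\bs$. Jordan blocks add logarithmic weights. All $W^\sigma$ are Hilbert representations of $G$ and modules over $C^\infty(G/P)$, see Corollary \ref{module}.

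Let $(\pi,\cH)$ be a discrete series representation, realized in $L^2(G/K,\mathbb V)$ for the bundle $\mathbb V$ of its lowest $K$-type. Its Jacquet module
$$J:=\bigcup_kJ_k,\qquad J_k:=\{\eta\in\cH^{-\infty}:\fn^k\eta=0\},$$
is a finitely generated $\fg$-module, and each $J_k$ is finite-dimensional. For a nonzero, finite-dimensional, $P$-invariant subspace $E\subseteq J$ we set $\sigma(p):=p^\rho\pi(p)|_E$ and define the \emph{Szeg\"o map}
$$S_E:I(\sigma)\to\cH\subseteq L^2(G/K,\mathbb V),\qquad S_E\phi:=\int_K\pi(k)\phi(k)\rd k.$$
This is a Poisson transform. The maps of Knapp and Wallach are special cases in which $E$ has an exponent, see Subsection \ref{subKW}.

\begin{thm1}\label{thmA}
Let $G$ have arbitrary real rank. For every $E$ as above, $\sigma$ is contracting and $S_E:W^\sigma\to L^2(G/K,\mathbb V)$ is bounded. If $E$ has exponent $\bs$ and $\bt\in(0,\infty)^r$, then
$$S_E:W^\bt\to L^2(G/K,\mathbb V)$$
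is bounded if and only if $t_i\geq s_i$ for all $i$, and its range can be closed only for $\bt=\bs$.
\end{thm1}

\begin{thm1}\label{thmB}
The map $S_E:W^\sigma\to L^2(G/K,\mathbb V)$ has closed range, equal to $\cH$, in each of the following cases:
\begin{enumerate}
\item[(a)] $E$ generates $J$ as a $\fg$-module, for instance $E=J_k$ with $k$ large;
\item[(b)] $G$ has real rank one;
\item[(c)] $G$ is simple and $\pi$ is a holomorphic discrete series representation.
\end{enumerate}
In particular, every discrete series representation of every $G$ is $G$-equivariantly isomorphic, as a Hilbert space, to a quotient $W^\sigma/\ker S_E$.
\end{thm1}

No pseudodifferential calculus is needed. In Section \ref{secSob} we express the dual norm of $W^\sigma$ through test functions translated by $KA^+$. Theorem \ref{thmA} then reduces to Schur orthogonality. For Theorem \ref{thmB}, a compactness argument turns a failure of closed range into a distribution vector whose boundary value vanishes on the open Bruhat cell. We exclude such vectors by uniqueness theorems.

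\begin{remark}
For the Knapp-Wallach maps in rank one, boundedness and closed range are the result of \cite{GG}, where the critical exponent is written $-s_{\mathcal V}$. We refer to that paper for earlier special cases due to Julg-Kasparov, Julg and \O rsted-Zhang. In arbitrary rank, Gimperlein and Kr\"otz \cite{GK} describe Poisson transforms on analytic and Gevrey scales. Their lower bounds allow a polynomial loss in the $K$-type, and so do not determine Sobolev exponents.
\end{remark}

\begin{remark}
The idea of Sobolev norms indexed by positive characters of $P$ is Bernstein's \cite{Be}. We do not claim that our norms agree with his. Analysis along the simple root fibrations goes back to Yuncken \cite{Yu}. The rescaling in Section \ref{secSob} follows \cite{NSW,St}, and describing norms by matrix coefficients is the idea of coorbit theory \cite{FG}. Proposition \ref{unique} is a version for distribution vectors of the uniqueness theorem of van den Ban and Schlichtkrull \cite{BS}, and its proof ends with the Holmgren argument of Baouendi and Goulaouic \cite{BG}.
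\end{remark}

\subsection{An obstruction in higher rank}
We call a Banach space $W$ \emph{local} if it is continuously embedded in the distribution sections of the bundle of $I(\sigma)$, contains $I(\sigma)$, and is stable under multiplication by $C^\infty(G/P)$. The spaces $W^\bt$ are local, as are the classical and the Heisenberg Sobolev and Besov spaces.

\begin{thm1}\label{thmC}
Let $G=SU(2,2)$ and let $\pi$ be any discrete series representation whose three simple roots are noncompact. Let $S$ be the Knapp-Wallach Szeg\"o map defined by the two outer simple roots. If $W$ is a local Banach space with $S(W)\subseteq L^2(G/K,\mathbb V)$, then $S(W)$ is not closed.
\end{thm1}

Thus the literal analogue of \cite[Theorem 1]{GG} is false in rank two, and the hypotheses of Theorem \ref{thmB} cannot simply be dropped. The proof is in Subsection \ref{subSU}.

\begin{remark}
We do not classify the Knapp-Wallach maps with closed range, and we do not know whether $E=J_1$ always suffices in Theorem \ref{thmB}. We also make no claim about higher rank analogues of the results in \cite{GG} on source projections, commutators and the Baum-Connes conjecture.
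\end{remark}

\section{Background and notations}

We use left cosets, and inner products are linear in the first variable. We write $\theta$ for the Cartan involution, $\bar N=\theta N$, and $\kappa:G=KAN\to K$ for the Iwasawa projection. The Haar measure on $\bar N$ is normalized so that $\int_KF=\int_{\bar N}F$ whenever $F(gp)=p^{-2\rho}F(g)$. With $\sigma^\dagger(p):=\sigma(p^{-1})^*$, the pairing $\langle f,\phi\rangle=\int_K\langle f(k),\phi(k)\rangle\rd k$ of $I(\sigma^\dagger)$ with $I(\sigma)$ is $G$-invariant. Extension by zero embeds $C_c^\infty(\bar N,E)$ in $I(\sigma)$, and
$$\langle f,g\cdot\psi\rangle=\int_{\bar N}\langle f(gx),\psi(x)\rangle\rd x,\qquad\psi\in C_c^\infty(\bar N,E).$$

\subsection{Representation theory}
Let $V\subseteq\cH$ be the space of $K$-finite vectors, $\Delta_K\geq0$ the Casimir operator of $K$, and $\cH^n=(1+\Delta_K)^{-n/2}\cH$. Since the Casimir operator of $G$ acts as a scalar, these are the usual Sobolev spaces of $\pi$. Thus $\cH^\infty=\bigcap\cH^n$, $\cH^{-\infty}=\bigcup\cH^n$, and $G$ acts on each $\cH^n$ with moderate growth. We use the following standard facts.
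\begin{enumerate}
\item[(R1)] $\int_G|\langle v,\pi(g)\xi\rangle|^2\rd g=d_\pi^{-1}\|v\|^2\|\xi\|^2$. The density of Haar measure in $G=KA^+K$ is $O(a^{2\rho})$, and it is comparable to $a^{2\rho}$ on $a_0A^+$ for regular $a_0\in A^+$ \cite{Kn}.
\item[(R2)] The spaces $V/\fn^kV$ are finite-dimensional, and $\bigcup_k(V/\fn^kV)^*$ is finitely generated over $U(\fg)$ \cite[Chapters 3 and 4]{Wa1}. Since $U(\fg)$ is Noetherian, the corresponding statements hold for $J_k$ and $J$.
\item[(R3)] Every $(\fg,K)$-map $V\to I(\sigma)$ extends to a continuous $G$-map $\cH^\infty\to I(\sigma)$ with closed range (Casselman-Wallach, \cite[Chapter 11]{Wa2}).
\item[(R4)] The $K$-finite matrix coefficients of $\pi$ are integrable over the unipotent radical of any parabolic subgroup (Harish-Chandra, \cite[Chapter 7]{Wa1}).
\end{enumerate}

\subsection{Poisson transforms}
Fix $E\subseteq J$ and write $S=S_E$. The integrand $\pi(g)\phi(g)$ is a density on $G/P$, so $S$ is $G$-equivariant and
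$$S\psi=\int_{\bar N}\pi(x)\psi(x)\rd x,\qquad \psi\in C_c^\infty(\bar N,E).$$
Since $S$ commutes with $\Delta_K$, it maps $I(\sigma)$ continuously to $\cH^\infty$. By irreducibility its range contains $V$. Its adjoint is the injective \emph{boundary value map}
$$\beta:\cH^\infty\to I(\sigma^\dagger),\qquad\langle\beta v(g),\eta\rangle=\langle v,\pi(g)\eta\rangle\quad(\eta\in E).$$
By duality, $S$ extends to distribution sections, and $\beta$ extends injectively to $\cH^{-\infty}$.

Let $(\tau,\mathcal V)$ be the lowest $K$-type and $\mathrm{pr}:\cH^{-\infty}\to\mathcal V$ the projection. By (R1), the map $v\mapsto\mathrm{pr}(\pi(\cdot)^{-1}v)$ is a multiple of an isometry $\cH\to L^2(G/K,\mathbb V)$. It sends $S\phi$ to the Poisson integral
\begin{equation}\label{poisson}
g\mapsto\int_K\tau(k)\,\mathrm{pr}\,\phi(gk)\rd k.
\end{equation}
For a distribution $\phi$, this is square integrable exactly when $S\phi\in\cH$.

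\subsection{The maps of Knapp and Wallach}\label{subKW}
Let $\lambda$ be the highest weight of $\tau$, for the positive system in which the Harish-Chandra parameter is dominant, and let $v_\lambda$ be a highest weight vector. Let $\gamma_1,\dots,\gamma_r$ be a fundamental sequence of strongly orthogonal noncompact positive roots in the sense of \cite{KW}. The ordered basis $H_j=E_{\gamma_j}+E_{-\gamma_j}$ defines $A$ and $P$. Let $n_j$ be the number of positive noncompact roots $\gamma$ that are strongly orthogonal to $\gamma_1,\dots,\gamma_{j-1}$ and for which $\gamma+\gamma_j$ is a root. Define $\nu\in\fa^*$ by
\begin{equation}\label{KWnu}
(\nu+\rho)(H_j)=\langle\lambda,\gamma_j^\vee\rangle+2n_j.
\end{equation}
Let $\sigma(man)=a^{-\nu}\tau(m)$ act on the span of $\tau(M)v_\lambda$. By \cite[Theorem 1.1]{KW}, the map $\phi\mapsto\int_K\tau(k)\phi(\,\cdot\,k)\rd k$ sends the $K$-finite vectors of $I(\sigma)$ equivariantly onto $V$.

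Extend its adjoint by (R3) and evaluate at $e$. This embeds the span of $\tau(M)v_\lambda$ as a subspace $E\subseteq J$, and the map becomes \eqref{poisson}. Its exponent is given by $\nu=\sum s_i\alpha_i$. For example, $s=(k-1)/2$ for the weight $k$ discrete series of $SL(2,\R)$.

\section{Sobolev spaces on the Furstenberg boundary}\label{secSob}

\subsection{Rescaling}
We identify $A^+$ with $(0,1]^r$ through $\delta_i=a^{-\alpha_i}$. For $x\in\bar N$, write $axa^{-1}=\kappa_a(x)hn\in KAN$ and put $p_a(x):=h\,a^{-1}na$. Then
\begin{equation}\label{rescale}
ax=\kappa_a(x)\,a\,p_a(x).
\end{equation}
Both $\Ad(a)|_{\bar\fn}$ and $\Ad(a^{-1})|_\fn$ are polynomial in $\delta$. Hence $\kappa_a(x)$ and $p_a(x)$ extend smoothly to $(\delta,x)\in[0,1]^r\times\bar N$, and they equal $e$ when $x=e$ or $\delta=0$.

For a function $u$ on $K$ we put $u_{k,a}(x):=u(k\kappa_a(x))$. By invariance of Haar measure, $\int_K\|u_{k,a}\|^2_{L^2(B)}\rd k=|B|\,\|u\|^2$ for $B\subseteq\bar N$. For $f\in I(\sigma^\dagger)$, Equation \eqref{rescale} gives
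\begin{equation}\label{transfer}
a^\rho f(kax)=m_a(x)\,(\sigma(a)^*f)_{k,a}(x),\qquad m_a(x):=p_a(x)^{-\rho}\sigma(p_a(x))^*.
\end{equation}
The matrix $m_a(x)$ is smooth and invertible on $[0,1]^r\times\bar N$.

\begin{lemma}\label{subell}
For $u\in C^\infty(K,E)^M$ we have $(L_au)_{k,a}=\mathcal L_au_{k,a}$, where $\mathcal L_a$ is a second order differential operator on $\bar N$ with coefficients smooth on $[0,1]^r\times\bar N$. Moreover, there is a neighborhood $B$ of $e$ such that for every $l$ there are $n$ and $C$ with
$$\int_K\|u_{k,a}\|_{H^l(B)}^2\rd k\leq C\|(1+L_a)^nu\|^2\qquad\text{for all }a\in A^+.$$
\end{lemma}

\begin{proof}
The map $xm\mapsto\kappa_a(x)m$ is a diffeomorphism of the group $\bar NM$ onto an open subset of $K$. By \eqref{rescale}, it pulls back the left invariant field $Y\in\fk$ to the field whose value at $xm$, in the left trivialization, is the $(\bar\fn+\fm)$-component of
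$$\Ad(m^{-1}p_a(x)^{-1}m)\Ad(a^{-1})Y$$
modulo $\fa+\fn$. For $Y=\delta_i(X+\theta X)$ with $X\in\fg_{-\alpha_i}$, we have $\Ad(a^{-1})Y=X+\delta_i^2\theta X$. The pulled back field is therefore smooth up to the boundary of the cube. This proves the first claim.

A commutator of $j$ elements $X+\delta_i^2\theta X$ equals the corresponding commutator of the $X$'s, plus terms of height greater than $-j$. The simple root spaces generate $\bar\fn$, and $p_a(e)=e$. So the pulled back fields, together with $\fm$, satisfy H\"ormander's bracket condition along $M$ for every $\delta\in[0,1]^r$. By compactness they do so on $B_0M$, for a fixed neighborhood $B_0$ of $e$.

Let $\mathcal L$ be the resulting sum of squares and let $B\Subset B_0$. The subelliptic estimate \cite{Ho,Ko}, iterated, reads
$$\|w\|_{H^l(BM)}\leq C\sum_{j\leq n}\|\mathcal L^jw\|_{L^2(B_0M)}.$$
Its constants are uniform over smooth compact families of vector fields satisfying the bracket condition, see \cite[Chapter 2]{St}. Apply it to $w(xm)=u(k\kappa_a(x)m)$ and integrate over $k$. The Casimir operator of $M$ acts on $u$ as a constant matrix commuting with $L_a$, so the second claim follows.
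\end{proof}

\subsection{The dual norm}
From now on $\sigma$ is contracting, so the integral \eqref{defW} converges in norm. The matrices $\sigma(a)^*$ commute with each other and with all $L_{a'}$. For $f\in I(\sigma^\dagger)$ put
$$\|f\|_{-\sigma}^2:=\langle\Lambda_\sigma f,f\rangle=\int_{A^+}\|\mathrm e^{-L_a/2}\sigma(a)^*f\|^2\rd a.$$
Then $W^\sigma$ is the dual of $I(\sigma^\dagger)$ with this norm. The operator $\Lambda_\sigma$ commutes with $K$, and $L_a\leq C|\delta|^2\Delta_K$. On a $K$-type with Casimir eigenvalue $\lambda$, we may restrict the integral to $\delta_i\leq(1+\lambda)^{-1/2}$ to obtain $\Lambda_\sigma\geq c(1+\lambda)^{-c'}$. Thus $I(\sigma)$ is a dense subspace of $W^\sigma$.

\begin{lemma}\label{resolvent}
For all large $n$, we have $\|f\|^2_{-\sigma}\asymp\int_{A^+}\|(1+L_a)^{-n}\sigma(a)^*f\|^2\rd a$.
\end{lemma}

\begin{proof}
For $x\geq0$ we have
$$\mathrm e^{-x}\leq C(1+x)^{-2n}\leq C'\int_0^1y^{4n-1}\mathrm e^{-y^2x}\rd y.$$
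The first inequality bounds $\|f\|_{-\sigma}^2$ from above. Let $b_y\in A^+$ have coordinates $(y,\dots,y)$. Then $y^2L_a=L_{ab_y}$ and $\|\sigma(b_y)^{-1}\|\leq Cy^{-c}$. After substituting $a\mapsto ab_y^{-1}$, the second inequality bounds the integral in the lemma by $C\|f\|^2_{-\sigma}\int_0^1y^{4n-1-2c}\rd y$.
\end{proof}

\begin{prop}\label{wavelet}
Let $B\subseteq\bar N$ be a ball around $e$, and let $H^{-l}(B)$ be the dual of $H^l_0(B,E)$. For all large $l$,
$$\|f\|_{-\sigma}^2\asymp\int_{A^+}\int_K\|f(ka\,\cdot)\|^2_{H^{-l}(B)}\,a^{2\rho}\rd k\rd a,\qquad f\in I(\sigma^\dagger).$$
\end{prop}

\begin{proof}
Take $n$ as in Lemma \ref{resolvent}, $l\geq2n$, and $u=(1+L_a)^{-n}\sigma(a)^*f$. By \eqref{transfer} and Lemma \ref{subell},
$$a^\rho\|f(ka\,\cdot)\|_{H^{-l}(B)}=\|m_a(1+\mathcal L_a)^nu_{k,a}\|_{H^{-l}(B)}\leq C\|u_{k,a}\|_{L^2(B)}.$$
Squaring and integrating bounds the right hand side of the proposition by $C\|f\|^2_{-\sigma}$.

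For the converse, take $\chi\in C_c^\infty(B)$ with integral one and small support around $e$. For a smooth section $g$, put $u=\mathrm e^{-L_a/2}g$. By \eqref{transfer},
$$\langle\sigma(a)^*f,u\rangle=a^\rho\int_K\int_B\big\langle f(kax),\chi(x)\,m_a(x)^{*-1}u_{k,a}(x)\big\rangle\rd x\rd k.$$
By Lemma \ref{subell} and the spectral theorem, $\int_K\|\chi m_a^{*-1}u_{k,a}\|^2_{H^l}\rd k\leq C\|g\|^2$. Hence
$$\|\mathrm e^{-L_a/2}\sigma(a)^*f\|^2\leq Ca^{2\rho}\int_K\|f(ka\,\cdot)\|^2_{H^{-l}(B)}\rd k,$$
and we integrate over $A^+$.
\end{proof}

\begin{cor}\label{module}
The space $W^\sigma$ is local, and $G$ acts continuously on it.
\end{cor}

\begin{proof}
It suffices to consider the dual norm. For $b\in C^\infty(G/P)$, the functions $b_{k,a}$ are bounded in $C^l(B)$, so $b$ is a bounded multiplier by Proposition \ref{wavelet}.

For $g$ in a compact set, write $g^{-1}ka=k'ap$ with $k'=\kappa(g^{-1}k)$. As $a\in A^+$, the element $p$ stays in a compact subset of $AN$. Such $p$ fix the base point of $G/P$, so they map a small ball $B$ into a fixed ball $B'$, with uniformly bounded derivatives. Thus $\|f(g^{-1}ka\,\cdot)\|_{H^{-l}(B)}\leq C\|f(k'a\,\cdot)\|_{H^{-l}(B')}$. The Jacobian of $k\mapsto k'$ is bounded above and below, so the action is locally bounded. It is continuous on the dense subspace $I(\sigma)$, hence on $W^\sigma$.
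\end{proof}

\section{Mapping properties of Szeg\"o maps}

\subsection{Preliminary considerations}
For $v\in\cH$ and $\xi\in\cH^\infty$, define
$$Q_v(\xi):=\int_{A^+}\int_K|\langle v,\pi(ka)\xi\rangle|^2a^{2\rho}\rd k\rd a.$$

\begin{lemma}\label{schur}
There are $n$ and $c,C>0$ such that
$$Q_v(\xi)\leq C\|v\|^2\|\xi\|^2_{\cH^n}\qquad\text{and}\qquad\int_KQ_v(\pi(k)\xi)\rd k\geq c\|v\|^2\|\xi\|^2.$$
\end{lemma}

\begin{proof}
The second inequality is immediate from (R1). For the first, fix a regular $a_0\in A^+$ and put $\xi'=(1+\Delta_K)^{n/2}\pi(a_0)^{-1}\xi$, with $n>\dim K$ even. Sobolev embedding on $K$ gives
\begin{equation}\label{sobK}
|\langle v,\pi(ka)\xi\rangle|^2\leq C\int_K|\langle v,\pi(kaa_0k')\xi'\rangle|^2\rd k'.
\end{equation}
Integrate against $a^{2\rho}\rd k\rd a$ and apply (R1).
\end{proof}

\begin{lemma}[Casselman's criterion]\label{contracting}
The representation $p\mapsto p^\rho\pi(p)$ on $J_k$ is contracting for every $k$.
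\end{lemma}

\begin{proof}
Each weight of $J_k$ is a weight of $J_1$ minus a sum of positive roots. So let $E\subseteq J_1$ be an eigenspace on which $\sigma(a)=a^{-\sum s_i\alpha_i}$. Take $v\in\cH^\infty$ and $\psi\in C_c^\infty(\bar N,E)$. By \eqref{transfer},
$$Q_v(S\psi)=\int_{(0,1]^r}\int_K|F(k,\delta)|^2\rd k\prod_i\delta_i^{2\Re s_i}\frac{\mathrm d\delta_i}{\delta_i},$$
where $F$ is continuous on $K\times[0,1]^r$ and $F(k,0)=\langle\beta v(k),\int\psi\rangle$. We can choose $v$ and $\psi$ with $F(\cdot,0)\not\equiv0$. The integral is finite by Lemma \ref{schur}, so $\Re s_i>0$ for all $i$.
\end{proof}

By duality, $S:W^\sigma\to\cH$ is bounded exactly when $\|\beta v\|_{-\sigma}\leq C\|v\|$ on $\cH^\infty$. As its range is dense, the range is then closed exactly when the reverse inequality also holds.

\subsection{Continuity and sharp exponents}

\begin{proof}[Proof of Theorem \ref{thmA}]
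Let $\psi_j\in C_c^\infty(B,E)$ form an orthonormal basis of $H^l_0(B,E)$. Since $\langle\beta v,g\cdot\psi_j\rangle=\langle v,\pi(g)S\psi_j\rangle$, Proposition \ref{wavelet} says that
\begin{equation}\label{sum}
\|\beta v\|^2_{-\sigma}\asymp\sum_jQ_v(S\psi_j).
\end{equation}
The map $S:H_0^{l'}(B,E)\to\cH^n$ is bounded for some $l'$, and the inclusion $H^l_0\to H^{l'}_0$ is Hilbert-Schmidt for large $l$. Hence $\sum_j\|S\psi_j\|^2_{\cH^n}<\infty$, and Lemma \ref{schur} shows that $S$ is bounded on $W^\sigma$.

Now let $E$ have exponent $\bs$, and put $\mu=\sum(t_i-s_i)\alpha_i$. Replacing $\bs$ by $\bt$ multiplies \eqref{transfer} by $a^{-\mu}p_a(x)^{-\mu}$. Therefore
$$\|\beta v\|_{-\bt}^2\asymp\sum_jQ^\mu_v(S\psi_j),$$
where $Q_v^\mu$ is $Q_v$ with the extra weight $a^{-2\mu}$. If $t_i\geq s_i$ for all $i$, the weight is at most one and $S$ is bounded on $W^\bt$.

For the converse, choose $j$ with $\xi:=S\psi_j\neq0$, and take $v=\pi(b)\xi$ with $b\in A^+$. Let $k=\kappa_b(x)m$ and $a=ba'$. By \eqref{rescale},
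$$b^{-1}ka=x\,p_b(x)^{-1}ma'.$$
This is close to $e$, uniformly in $b$, when $x\in\bar N$, $m\in M$ and $a'\in A^+$ are close to $e$. For such $k$ and $a$ we get $|\langle v,\pi(ka)\xi\rangle|\geq\|\xi\|^2/2$. These $k$ fill a set of measure comparable to $b^{-2\rho}$, so $Q_v^\mu(\xi)\geq cb^{-2\mu}$. Boundedness on $W^\bt$ thus forces $b^{-2\mu}$ to be bounded on $A^+$, that is, $t_i\geq s_i$ for all $i$.

Finally, suppose that $t_i\geq s_i$ for all $i$ and $\mu\neq0$. Put $\omega(kak')=a^{-2\mu}\leq1$ for $a\in A^+$. By \eqref{sobK},
$$Q^\mu_{\pi(b)v}(\xi)\leq C\int_G\omega(bg)|\langle v,\pi(g)\xi'\rangle|^2\rd g.$$
As $b\to\infty$ along a regular ray, $\omega(bg)\to0$ for each $g$. Dominated convergence, in $g$ and $j$, gives $\|\beta\pi(b)v\|_{-\bt}\to0$. So the range is not closed.
\end{proof}

\subsection{Uniqueness from boundary values}
For $\phi$ in the Schwartz space $\cS(\bar N)$, write $\pi(\phi)=\int_{\bar N}\phi(x)\pi(x)\rd x$. Let $H\in\fa$ satisfy $\alpha_i(H)=1$ for all $i$. Put $a_t=\exp(tH)$ and $F_\xi(t)=\pi(a_t)\xi$.

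\begin{lemma}\label{fuchs}
For each $\xi\in V$ there are a monic polynomial $\mathsf p$ of degree $m\geq1$, and elements $D_j\in\bar\fn U(\bar\fn)$ of order at most $m-j$, such that
\begin{equation}\label{ode}
\mathsf p(\partial_t)F_\xi=\sum_{j<m}\pi(D_j(t))\,\partial_t^jF_\xi,\qquad D_j(t):=\Ad(a_t)D_j.
\end{equation}
Each $D_j(t)$ is a polynomial in $\mathrm e^{-t}$ without constant term.
\end{lemma}

\begin{proof}
Let $V_0\ni\xi$ be a nonzero, finite-dimensional, $K$-invariant subspace, and filter $V$ by $V_n=U_n(\fg)V_0$. The finitely generated $S(\fg_\C)$-module $\operatorname{gr}V$ is annihilated by $\fk$ and by the invariants without constant term. So $\operatorname{gr}V/\bar\fn\operatorname{gr}V$ is supported on the nilpotent elements of $(\fk+\bar\fn)_\C^\perp=\fa_\C$, that is, on $\{0\}$. It is therefore finite-dimensional, and $\operatorname{gr}V$ is finitely generated over $S(\bar\fn_\C)$.

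It follows that $\bigoplus V_nz^n$ is finitely generated over the Noetherian ring $\bigoplus U_n(\bar\fn)z^n$. The submodule generated by all $H^j\xi z^j$ is thus generated by those with $j<m$, for some $m\geq1$. This gives $H^m\xi\in\sum_{j<m}U_{m-j}(\bar\fn)H^j\xi$. Move the constant terms to the left and apply $\pi(a_t)$.
\end{proof}

\begin{lemma}\label{flat}
For $\eta\in J$, the map $\phi\mapsto\pi(\phi)\eta$ is continuous from $\cS(\bar N)$ to $\cH^\infty$. If $u\in\cH^{-\infty}$ annihilates all these vectors, then for every $\xi\in V$ and $R>0$,
$$\langle\pi(\phi)F_\xi(t),u\rangle=O(\mathrm e^{-Rt}),\qquad t\geq0,$$
uniformly for $\phi$ in bounded subsets of $\cS(\bar N)$.
\end{lemma}

\begin{proof}
We first recall the asymptotic expansion of $F_\xi$. For every $R\geq0$ and $\xi\in V$ there is a finite sum $P_R(t)=\sum t^l\mathrm e^{-\mu t}\eta_{\mu,l}$, with $\Re\mu\leq R$ and $\eta_{\mu,l}\in\cH^{-\infty}$, such that
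\begin{equation}\label{expansion}
F_\xi(t)-P_R(t)=O(\mathrm e^{-Rt})\quad\text{in some }\cH^{-n}.
\end{equation}
This is trivial for $R=0$. Suppose that it holds for $R$ and all $\xi$. Since $\partial_t^jF_\xi=F_{H^j\xi}$, the right hand side of \eqref{ode} has an expansion with error $O(\mathrm e^{-(R+1)t})$. Variation of constants then gives \eqref{expansion} for $R+\frac12$.

If $D$ is a product of root vectors in $\fn$ of total height $k$, then $\pi(D)F_\xi=\mathrm e^{-kt}F_{D\xi}$. Comparing with the expansion for $R+\frac12$, we see that $D$ annihilates the coefficients with $\Re\mu\leq R$ once $k\geq R+1$. So we may take all $\eta_{\mu,l}\in J$. Note that $P_R$ is bounded for $t\geq0$, since $F_\xi$ is.

Next, let $D\in U(\fg)$. The Poincar\'e-Birkhoff-Witt theorem and integration by parts on $\bar N$ give a finite sum
$$\pi(D)\pi(\phi)=\sum_i\pi(\phi_i)\pi(D_i'),\qquad D_i'\in U(\fm+\fa+\fn),$$
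with $\phi_i\in\cS(\bar N)$ depending continuously on $\phi$. For $\eta\in J_k$ all $\pi(D_i')\eta$ lie in $J_k$, so all derivatives of $\pi(\phi)\eta$ lie in one fixed $\cH^{-n}$. This proves the first claim. Also, $\Ad(a_t^{-1})D_i'$ is bounded for $t\geq0$, so $\pi(\phi)F_\xi(t)$ is bounded in $\cH^\infty$.

Thus $\pi(\phi)(F_\xi-P_R)$ is bounded in every $\cH^{n'}$ and is $O(\mathrm e^{-Rt})$ in $\cH^{-n}$. By interpolation it is $O(\mathrm e^{-Rt/2})$ in every $\cH^{n'}$. Since $u$ annihilates $\pi(\phi)P_R$ and $R$ is arbitrary, the lemma follows.
\end{proof}

\begin{prop}\label{unique}
If $u\in\cH^{-\infty}$ annihilates $\pi(\phi)\eta$ for all $\phi\in C_c^\infty(\bar N)$ and $\eta\in J$, then $u=0$.
\end{prop}

\begin{proof}
By density, Lemma \ref{flat} applies to $u$. Fix $\xi\in V$ and use the notation of Lemma \ref{fuchs}.

Let $x_\gamma$ be exponential coordinates on $\bar N$ for a basis of root vectors, of heights $-h_\gamma$. Let $h$ be a common multiple of the $h_\gamma$, and put $\mathcal N(x)=\sum x_\gamma^{2h/h_\gamma}$. Take $\phi=c\,\mathrm e^{-\mathcal N}$, where $c$ is any polynomial. For $z\in\bar N_\C$, the polynomial $\mathcal N(xz^{-1})-\mathcal N(x)$ has weighted degree less than $2h$ in $x$. So $\phi_z(x):=\phi(xz^{-1})$ is a holomorphic function of $z$ with values in $\cS(\bar N)$. Put
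$$Y(z,t):=\langle\pi(\phi_z)F_\xi(t),u\rangle,\qquad w:=\mathsf p(\partial_t)Y.$$
By Lemma \ref{flat}, $Y$ and its $t$-derivatives decay faster than any exponential, locally uniformly in $z$. For real $z$ we have $\pi(\phi_z)=\pi(\phi)\pi(z)$. So \eqref{ode} and analytic continuation give
\begin{equation}\label{pde}
w=\sum_{j<m}D_j(t)\,\partial_t^jY,
\end{equation}
where $D_j(t)$ acts as a left invariant holomorphic differential operator in $z$.

Let $k$ solve $\mathsf p(\partial_t)k=0$ with $k^{(j)}(0)=\delta_{j,m-1}$ for $j<m$. Then $|k^{(j)}(-s)|\leq Cs^{m-1-j}\mathrm e^{c_0s}$ for $s\geq0$ and some $c_0$. The decay of $Y$ gives
\begin{equation}\label{green}
\partial_t^jY(z,t)=-\int_t^\infty k^{(j)}(t-s)\,w(z,s)\rd s,\qquad j<m.
\end{equation}
Fix $n\geq1$. For $1\leq i\leq n+1$, let $A_i$ be the supremum of $\mathrm e^{(c_0+i)t}|w(z,t)|$ over $t\geq0$ and $z$ in the polydisc of radius $2-(i-1)/n$. Then $A_1$ is finite and independent of $n$. On the $i$th polydisc, \eqref{green} yields
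$$|\partial_t^jY|\leq C\,i^{j-m}A_i\,\mathrm e^{-(c_0+i)t}.$$
The operator $D_j(t)$ has order at most $m-j$ and coefficients $O(\mathrm e^{-t})$. So Cauchy's estimates and \eqref{pde} give $A_{i+1}\leq C_1(n/i)^mA_i$ for $i\leq n$, with $C_1$ independent of $n$ and $\phi$. Consequently,
$$A_{n+1}\leq C_1^n(n^n/n!)^mA_1\leq(C_1\mathrm e^m)^nA_1.$$
Letting $n\to\infty$ shows that $w(e,t)=0$ for $\mathrm e^t>C_1\mathrm e^m$. By \eqref{green}, also $Y(e,t)=0$ for these $t$.

For such $t$, the function $x\mapsto\mathrm e^{-\mathcal N(x)}\langle\pi(xa_t)\xi,u\rangle$ has Gaussian decay and all its moments vanish. It is therefore zero, and $\langle\pi(a_t)\xi,u\rangle=0$ for all large $t$. The function $g\mapsto\langle\pi(g)\xi,u\rangle$ is a right $K$-finite eigenfunction of the Casimir operator, hence real analytic. We conclude that $\langle\xi,u\rangle=0$. As $\xi\in V$ was arbitrary, $u=0$.
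\end{proof}

\subsection{Closed range}

\begin{lemma}\label{limit}
If $S:W^\sigma\to\cH$ is not onto, there is a nonzero $u\in\cH^{-\infty}$ that annihilates $S(C_c^\infty(\bar N,E))$. If $r=1$, we may also require that $a^\rho\langle\pi(a)\xi,u\rangle$ is bounded on all of $A$, for every $\xi\in\cH^\infty$.
\end{lemma}

\begin{proof}
Choose unit vectors $v_j\in\cH^\infty$ with $\|\beta v_j\|_{-\sigma}\to0$. By Lemma \ref{schur}, the Hermitian forms $Q_{v_j}$ are uniformly bounded on the separable space $\cH^n$. After passing to a subsequence, they converge pointwise to a continuous nonnegative Hermitian form $Q$. The second inequality of Lemma \ref{schur} and dominated convergence show that $Q\neq0$. By Proposition \ref{wavelet}, $Q(S\psi)=0$ for all $\psi\in C_c^\infty(\bar N,E)$.

Take $\xi_0$ with $Q(\xi_0)>0$, and define $u$ by $\langle\xi,u\rangle=Q(\xi,\xi_0)$. The Cauchy-Schwarz inequality gives the first claim.

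Now let $r=1$. The $v_j$ tend weakly to zero, because $\langle v_j,S\phi\rangle\to0$ for all $\phi\in I(\sigma)$. For $b\in A$, the difference $b^{2\rho}Q_{v_j}(\pi(b)\xi)-Q_{v_j}(\xi)$ is, up to sign, an integral of $|\langle v_j,\pi(ka)\xi\rangle|^2a^{2\rho}$ over a compact set. It therefore tends to zero. So $Q(\pi(b)\xi)=b^{-2\rho}Q(\xi)$, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}, cases (a) and (b)]
Suppose that $S$ is not onto, and take $u\neq0$ from Lemma \ref{limit}.

(a) The vector $u$ annihilates $\pi(\phi)E$ for all $\phi\in C_c^\infty(\bar N)$. By integration by parts it annihilates $\pi(\phi)U(\bar\fn)E$. Since $U(\bar\fn)E=U(\fg)E=J$, this contradicts Proposition \ref{unique}. By (R2), $J_k$ generates $J$ for large $k$.

(b) The distribution $\beta u$ vanishes on the open cell. So it is supported at the point $wP$, where $w$ represents the nontrivial Weyl group element. Then the boundary value of $u'=\pi(w)^{-1}u$ is supported at $eP$, and thus generates a finite-dimensional $P$-module. As $\beta$ is injective, $u'\in J$. By Lemma \ref{contracting},
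$$a^\rho\langle\pi(a)\xi,u\rangle=\langle\pi(w)^{-1}\xi,a^\rho\pi(a)u'\rangle$$
is an exponential polynomial in $\log a$ with no purely imaginary exponent. It is bounded on $A$, so it vanishes. Hence $u=0$, a contradiction.
\end{proof}

\section{Examples}

\subsection{Holomorphic discrete series}
We use the positive energy argument of Reeh and Schlieder \cite{RS}.

\begin{proof}[Proof of Theorem \ref{thmB}, case (c)]
There is a nonzero central $Z\in\fk$ such that $-i\pi(Z)$ is bounded below. Let $Z'$ be a conjugate of $Z$, let $\xi\in\cH^\infty$ and $u\in\cH^{-\infty}$. Expanding in $K$-types shows that $t\mapsto\langle\pi(\exp tZ')\xi,u\rangle$ extends continuously to the closed upper half plane, and holomorphically to its interior. If it vanishes on an interval, it vanishes identically.

Suppose that $S$ is not onto, and take $u$ from Lemma \ref{limit}. Since $S\neq0$, there is a $\psi\in C_c^\infty(\bar N,E)$ with $S\psi\neq0$. The function $g\mapsto\langle\pi(g)S\psi,u\rangle$ vanishes near $e$, because $g\cdot\psi$ is then supported in the open cell. By the previous paragraph, the interior of its zero set is invariant under left translation by all the groups $\exp(\R Z')$. These generate $G$, so the function is zero. Irreducibility gives $u=0$, a contradiction.
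\end{proof}

\subsection{The large discrete series of $SU(2,2)$}\label{subSU}
We now prove Theorem \ref{thmC}. The idea is that closed range on a local space makes smooth functions bounded multipliers for the unitary norm, on a large space of boundary values. We use this to concentrate boundary values on a submanifold, which the unitary norm does not allow.

\subsubsection{The model}
Let $G$ preserve the form $|v_+|^2-|v_-|^2$ on $\C^2\oplus\C^2$, and let $\epsilon_j^\pm$ be the weights of the diagonal torus. After applying an automorphism of $G$, we may assume that the positive system and the fundamental sequence are
$$\epsilon_2^+>\epsilon_2^->\epsilon_1^+>\epsilon_1^-,\qquad\gamma_1=\epsilon_1^+-\epsilon_1^-,\quad\gamma_2=\epsilon_2^+-\epsilon_2^-.$$
Let the Harish-Chandra parameter take the integer values $q,m,p\geq1$ on the three simple coroots, in this order. Put $c=p+m$ and $d=q+m$. Then
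$$\lambda=(q+1-d)\epsilon_1^++(q+1)\epsilon_2^+-c\,\epsilon_1^-,\qquad n_1=1,\quad n_2=0.$$
By \eqref{KWnu}, $\nu+\rho$ takes the values $p+3$ and $q+1$ on $H_1$ and $H_2$. In the dual basis $f_1,f_2$ we have $\rho=3f_1+f_2$, $\alpha_1=f_1-f_2$ and $\alpha_2=2f_2$. So $\bs=(p,(p+q)/2)$.

Points of $G/P$ are flags $\C Yz\subset\operatorname{Ran}Y$, where $Y=\binom{Y_+}{Y_-}$ is a $4\times2$ matrix spanning an isotropic plane and $z\in\C^2\setminus\{0\}$. The base point is given by $Y_0=\binom11$ and $z=e_1$. Through $g\mapsto f(gY_0,e_1)$, the space $I(\sigma^\dagger)$ consists of the smooth functions $f(Y,z)$ with
$$f(Yh,h^{-1}z)=(\det h)^{-q-1}f(Y,z),\qquad f(Y,\zeta z)=\zeta^{d-1}\bar\zeta^{-c-1}f(Y,z),$$
for $h\in GL(2,\C)$ and $\zeta\in\C^\times$. Indeed, these rules give the character $a^{-\nu-\rho}$ of $A$. With $v_\pm=Y_\pm z$, they are satisfied by
$$\Phi:=(v_+)_1^d\,(v_-)_1^c\,|v_-|^{-2c-2}(\det Y_+)^{-q-1},$$
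whose restriction to $K$ is $\langle v_\lambda,\tau(k)v_\lambda\rangle$ for a unit vector $v_\lambda$. This identifies the character of $M$. It also shows, by \eqref{poisson}, that $\Phi$ is a multiple of $\beta v_\lambda$.

Put $\cY:=\beta(\cH^\infty)$, which is closed in $I(\sigma^\dagger)$ by (R3). Let $\|\beta v\|_\pi:=\|v\|$, a continuous and $G$-invariant norm on $\cY$. Consider the element of $\fg_\C$ that sends the first basis vector of $\C^2_+$ to the second of $\C^2_-$. It annihilates $Y_+$, $(v_-)_1$ and $\overline{v_-}$, and it maps $(v_-)_2$ to $\pm(v_+)_1$. Applying it $n$ times shows that
$$\Phi_n:=\big((v_+)_1\overline{(v_-)_2}\,|v_-|^{-2}\big)^n\,\Phi\in\cY,\qquad n\geq0.$$

We use the chart $Y=\binom{X+i}{X-i}$, with $X=\left(\begin{smallmatrix}x&\bar w\\w&y\end{smallmatrix}\right)$ Hermitian, and write $f(X,z)$. The translations in $X$ form the unipotent radical of a parabolic subgroup. Its Levi factor contains $L=\{l\in GL(2,\C):\det l>0\}$, acting by
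$$T_lf(X,z)=(\det l)^{-q-1}f(l^{-1}Xl^{*-1},l^*z).$$
By compactness of $G/P$, every $f\in I(\sigma^\dagger)$ satisfies $|f|\leq C|v_+|^{q-p-2}|\det(X+i)|^{-q-1}$. For $z=e_1$, substitute $|w|^2=(1+x^2)\varrho$ and integrate in $y$. The integral of this bound becomes a multiple of
$$\int_\R\int_0^\infty(1+x^2)^{-(p+1)/2}(1+\varrho)^{-1-(p+q)/2}\rd\varrho\rd x<\infty.$$
So the Fourier transform $\hat f(\Xi,z)=\int\mathrm e^{-i\operatorname{tr}\Xi X}f(X,z)\rd X$ is a continuous function, and
\begin{equation}\label{Lact}
\widehat{T_lf}(\Xi,z)=(\det l)^{3-q}\hat f(l^*\Xi l,l^*z).
\end{equation}
Let $\Omega$ be the cone of positive definite matrices. Since $L$ acts transitively on $\Omega\times\C P^1$, Equation \eqref{Lact} shows that $\hat f$ is smooth there.

Let $\cS_\Omega$ be the space of $f$ with $\hat f$ smooth and compactly supported over $\Omega\times\C P^1$. These are Schwartz functions on a Zariski open chart, so $\cS_\Omega$ embeds continuously in $I(\sigma^\dagger)$.

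\subsubsection{Boundary values with spectrum in the cone}
Let $l_0\in SU(2)$ be given by $l_0^{-1}=2^{-1/2}\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$, and put $\Psi_n:=T_{l_0}\Phi_n$.

\begin{lemma}\label{compute}
We have $\hat\Psi_0(\diag(0,1),e_1)\neq0$. For each $n$, we have $\hat\Psi_n(t\cdot1,e_1)\neq0$ for all large $t$.
\end{lemma}

\begin{proof}
Up to a nonzero constant,
$$\Psi_n(X,e_1)=\frac{(x+i+w)^{d+n}(x-i+w)^c(\bar w-x-i)^n}{(1+x^2+|w|^2)^{c+1+n}\big((x+i)(y+i)-|w|^2\big)^{q+1}}.$$
Let $\Xi=\diag(\Xi_1,\Xi_2)$ with $\Xi_1\geq0$ and $\Xi_2>0$. Integrating in $y$ replaces the last factor by a nonzero multiple of $\Xi_2^q(x+i)^{-q-1}\mathrm e^{-\Xi_2(1+\varrho)-i\Xi_2\varrho x}$. Now expand the numerator and integrate over the argument of $w$. Using $c+q=d+p$, we obtain, up to a nonzero constant,
\begin{equation}\label{FT}
\hat\Psi_n(\Xi,e_1)=\Xi_2^q\sum_{j+k\leq n}(-1)^{j+k}\binom{d+n}j\binom ck\binom n{j+k}\int_0^\infty\frac{\varrho^{j+k}\mathrm e^{-\Xi_2(1+\varrho)}}{(1+\varrho)^{c+1+n}}\,\hat h_j(\Xi_1+\Xi_2\varrho)\rd\varrho,
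\end{equation}
where $h_j(x)=(x+i)^{n-j-p-1}(x-i)^{j-n}$.

For $T>0$ we compute $\hat h_j(T)$ from the residue at $-i$. It vanishes if $p+j<n$. Otherwise it is $\mathrm e^{-T}$ times a polynomial with leading term
$$2\pi(-i)^{p+1}(-2)^{j-n}\frac{T^{p+j-n}}{(p+j-n)!}.$$
For $n=0$ the polynomial is this monomial. The integrand in \eqref{FT} then has constant phase, which proves the first claim.

Now let $\Xi_1=\Xi_2=t\to\infty$. Since $\int_0^\infty\varrho^{j+k}\mathrm e^{-2t\varrho}\rd\varrho=(j+k)!\,(2t)^{-j-k-1}$, the $(j,k)$ integral has order $\mathrm e^{-2t}t^{p-n-k-1}$. The leading terms are those with $k=0$. Their total coefficient is a nonzero multiple of
$$\sum_{j=\max(0,n-p)}^n\binom{d+n}j\binom nj\frac{j!}{(p+j-n)!}>0.\qedhere$$
\end{proof}

\begin{lemma}\label{cone}
We have $\cS_\Omega\subseteq\cY$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the space of smooth functions on $\C^2\setminus\{0\}$ of homogeneity $\zeta^{d-1}\bar\zeta^{-c-1}$. Under $SU(2)$ it contains the irreducible representations of dimension $c+d+2n+1$, $n\geq0$, once each, and no others. The function $\Phi_n$ is an invariant function times a product of $c+d+2n$ highest weight vectors of two-dimensional representations. So it generates the irreducible representation of dimension $c+d+2n+1$.

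By Lemma \ref{compute} and \eqref{Lact}, the space $\{\hat f(\Xi,\cdot):f\in\cY\}$ contains every $SU(2)$-type of $\mathcal M$ when $\Xi=1$. By \eqref{Lact} again, it is dense in $\mathcal M$ for every $\Xi\in\Omega$.

For $\chi\in C_c^\infty(\Omega)$ and $f\in\cY$, let $\chi(D)f$ be the average of translates of $f$ whose Fourier transform is $\chi\hat f$. It lies in $\cY\cap\cS_\Omega$. Suppose that the closed $L$-invariant subspace $\cY\cap\cS_\Omega$ of $\cS_\Omega$ is proper. On the Fourier side, it is then annihilated by a nonzero distribution $\varphi$ on $\Omega\times\C P^1$. Convolving over $L$, which acts transitively, we may take $\varphi$ smooth. Testing against all $\chi\hat f$ shows that $\varphi(\Xi,\cdot)$ annihilates $\hat f(\Xi,\cdot)$ for all $\Xi\in\Omega$ and $f\in\cY$. Hence $\varphi=0$, a contradiction.
\end{proof}

\subsubsection{Failure of closed range}

\begin{proof}[Proof of Theorem \ref{thmC}]
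Suppose that $W$ is local and that $S(W)$ is a closed subspace of $L^2$. Then $S(W)=\cH$. By the closed graph and open mapping theorems, $S:W\to\cH$ is bounded and open, and smooth functions are bounded multipliers of $W$.

\emph{Step 1: multipliers.} Let $b\in C^\infty(G/P)$, and suppose that $f=\beta v_1$ and $bf=\beta v_2$ both lie in $\cY$. Choose $\phi\in W$ with $S\phi=v_2$ and $\|\phi\|_W\leq C\|v_2\|$. Then
$$\|v_2\|^2=\langle\phi,bf\rangle=\langle S(\bar b\phi),v_1\rangle\leq C_b\|v_2\|\,\|v_1\|,$$
so $\|bf\|_\pi\leq C_b\|f\|_\pi$.

Now let $b\in C^\infty(\C P^1)$ be a function of $z$ alone. Choose $b_0(X)$ with $\hat b_0\in C_c^\infty$ and $b_0(0)=1$, so that $b_0b$ is smooth on $G/P$. For $f\in\cS_\Omega$ and small $t>0$, both $T_{t\cdot1}f$ and $b_0b\,T_{t\cdot1}f$ lie in $\cS_\Omega$, hence in $\cY$ by Lemma \ref{cone}. Invariance of the norm gives $\|b_0(t^2X)\,bf\|_\pi\leq C\|f\|_\pi$. Letting $t\to0$, we obtain
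\begin{equation}\label{mult}
\|bf\|_\pi\leq C\|f\|_\pi,\qquad f\in\cS_\Omega.
\end{equation}

\emph{Step 2: concentration.} Use the coordinate $z=(1,\zeta)$. Let $\chi\in C_c^\infty(\Omega)$ satisfy $\chi(1)=1$. By Lemma \ref{compute} we can choose $b\in C_c^\infty(\C)$ such that the function
$$\hat h(\Xi):=\chi(\Xi)\int_\C b(\zeta)\,\hat\Psi_0(\diag(0,\Xi_{22}),(1,\zeta))\rd\zeta$$
is not zero. Put $l=\diag(\varepsilon,1)$, $\chi_\varepsilon(\Xi)=\chi(l^{-1}\Xi l^{-1})$, and
$$f_\varepsilon:=\varepsilon^{p-3}\,T_l\big(b\,\chi_\varepsilon(D)\Psi_0\big)\in\cY.$$
By (R4), the diagonal matrix coefficient of $\Psi_0$ is integrable over the translations. Young's inequality therefore gives $\|\chi_\varepsilon(D)\Psi_0\|_\pi\leq C\|\chi_\varepsilon\|_{L^2}\leq C'\varepsilon^2$. So $\|f_\varepsilon\|_\pi\leq C\varepsilon^{p-1}$ by \eqref{mult}.

On the other hand, \eqref{Lact} and homogeneity in $z$ give
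$$\hat f_\varepsilon(\Xi,(1,\zeta))=\chi(\Xi)\,\varepsilon^{-2}b(\zeta/\varepsilon)\,\hat\Psi_0(l\Xi l,(1,\zeta/\varepsilon)).$$
Thus $f_\varepsilon\to h(X)\delta_0(\zeta)$ as distributions in the chart. For every $\phi\in I(\sigma)$ compactly supported in the chart, Theorem \ref{thmA} now yields
\begin{equation}\label{contra}
|\langle\phi,h\otimes\delta_0\rangle|\leq\liminf_{\varepsilon\to0}\|S\phi\|\,\|f_\varepsilon\|_\pi\leq C\lim_{\varepsilon\to0}\varepsilon^{p-1}\|\phi\|_{W^\bs}.
\end{equation}
For $p\geq2$ this contradicts $h\neq0$.

\emph{Step 3: the case $p=1$.} Here $s_1=1$. Put $\phi_j=g(X)g_0(\mathrm e^j\zeta)$, for test functions with $\int g\bar h=1$ and $g_0(0)=1$. Let $A_j\subset A^+$ be the unit cube on which $\mathrm e^{-j-1}\leq\delta_1\leq\mathrm e^{-j}$ and $\mathrm e^{-1}\leq\delta_2\leq1$.

The operator $\Delta_2$ differentiates along the fibers of the map sending a flag to its line. The coordinate $\zeta$ is constant on these fibers, so $\Delta_2$ contains no $\zeta$-derivatives. For $a\in A_j$, the section $(1+L_a)^n\phi_j$ is therefore uniformly bounded, and its support has measure $O(\mathrm e^{-2j})$. Hence $\|(1+L_a)^n\phi_j\|\leq Ca^{-\nu}$. For $f\in I(\sigma^\dagger)$, Lemma \ref{resolvent} and the Cauchy-Schwarz inequality give
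$$\sum_{j=1}^k|\langle f,\phi_j\rangle|\leq C\sum_{j=1}^k\int_{A_j}a^{-\nu}\|(1+L_a)^{-n}f\|\rd a\leq C\sqrt k\,\|f\|_{-\bs}.$$
So $\phi=\phi_1+\dots+\phi_k$ satisfies $\|\phi\|_{W^\bs}\leq C\sqrt k$, while $\langle\phi,h\otimes\delta_0\rangle$ is a fixed nonzero multiple of $k$. This contradicts \eqref{contra} for large $k$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} E. P. van den Ban and H. Schlichtkrull, \emph{Local boundary data of eigenfunctions on a Riemannian symmetric space}, Invent. Math. 98 (1989), 639--657.
\bibitem{BG} M. S. Baouendi and C. Goulaouic, \emph{Cauchy problems with characteristic initial hypersurface}, Comm. Pure Appl. Math. 26 (1973), 455--475.
\bibitem{Be} J. Bernstein, \emph{Analytic structures on representation spaces of reductive groups}, Doc. Math., Extra Vol. ICM II (1998), 519--525.
\bibitem{FG} H. G. Feichtinger and K. Gr\"ochenig, \emph{Banach spaces related to integrable group representations and their atomic decompositions I}, J. Funct. Anal. 86 (1989), 307--340.
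\bibitem{GG} H. Gimperlein and M. Goffeng, \emph{Sharp mapping properties of Poisson transforms and the Baum-Connes conjecture}, arXiv:2512.10018.
\bibitem{GK} H. Gimperlein and B. Kr\"otz, \emph{Lower bounds for matrix coefficients on a real reductive group with applications}, arXiv:2612.18202.
\bibitem{Ho} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967), 147--171.
\bibitem{Kn} A. W. Knapp, \emph{Representation theory of semisimple groups}, Princeton University Press, 1986.
\bibitem{KW} A. W. Knapp and N. R. Wallach, \emph{Szeg\"o kernels associated with discrete series}, Invent. Math. 34 (1976), 163--200; correction and addition, 62 (1980), 341--346.
\bibitem{Ko} J. J. Kohn, \emph{Pseudo-differential operators and hypoellipticity}, Proc. Sympos. Pure Math. 23 (1973), 61--69.
\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, \emph{Balls and metrics defined by vector fields I}, Acta Math. 155 (1985), 103--147.
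\bibitem{RS} H. Reeh and S. Schlieder, \emph{Bemerkungen zur Unit\"ar\"aquivalenz von Lorentzinvarianten Feldern}, Nuovo Cimento 22 (1961), 1051--1068.
\bibitem{St} B. Street, \emph{Multi-parameter singular integrals}, Ann. of Math. Stud. 189, Princeton University Press, 2014.
\bibitem{Wa1} N. R. Wallach, \emph{Real reductive groups I}, Academic Press, 1988.
\bibitem{Wa2} N. R. Wallach, \emph{Real reductive groups II}, Academic Press, 1992.
\bibitem{Yu} R. Yuncken, \emph{Foliation $C^*$-algebras on multiply fibred manifolds}, J. Funct. Anal. 265 (2013), 1829--1839.
\end{thebibliography}

\end{document}
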